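\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,bm}
\usepackage[margin=30mm]{geometry}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks

\newcommand{\la}{\Lambda^{(s)}_{k}}
\newcommand{\lam}{\bm{\lambda}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\J}{\mathfrak{J}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\Var}{Var}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Random Diophantine inequalities]{Random Diophantine inequalities in the critical number of variables}
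\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that $k$ variables suffice for an asymptotic formula for the number of solutions of almost every additive Diophantine inequality of degree $k\ge3$, and we determine the exact size of the error term in this case. No smaller number of variables is admissible. This improves a theorem of Sun, Wang and Zhao \cite{SWZ}, which requires $k+1$ variables.
\end{abstract}

\maketitle

\section{Introduction}

Let $k\ge2$, and consider the additive form
\[
F_{\lam}(\x)=\lambda_1x_1^k+\cdots+\lambda_sx_s^k .
\]
Its coefficient vector will be taken from the set $\la$ of all $\lam\in(\R\setminus\{0\})^s$ for which $F_{\lam}$ is indefinite. With $|\x|=\max_i|x_i|$, put
\[
N_{\lam}(P;\tau)=\#\{\x\in\mathbb{Z}^s:\ |\x|\le P,\ |F_{\lam}(\x)|<\tau\}.
\]
Suppose that $F_{\lam}$ is not a multiple of a rational form. For $s>2^k$, Davenport and Heilbronn \cite{DH} showed that $N_{\lam}(P;\tau)$ is unbounded, and Freeman \cite{F} proved that it is asymptotic to $2\tau J_{k,s}(\lam)P^{s-k}$, where
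\[
J_{k,s}(\lam)=\int_{\R}\prod_{i=1}^s\Big(\int_{-1}^1e^{2\pi\sqrt{-1}\,\alpha\lambda_it^k}dt\Big)d\alpha .
\]
Far fewer variables are needed if a null set of $\lam$ may be discarded. Br\"udern and Dietmann \cite{BD} treated $s>2k$, and the best result so far is the following one from \cite{SWZ}.

\begin{theorem}[Sun, Wang and Zhao]\label{thm1}
Let $s>k\ge2$ and $\delta=\frac1{20k}$. For almost every $\lam\in\la$, once $P$ is large in terms of $\lam$ and $k$, one has
\[
\big|N_{\lam}(P;\tau)-2\tau J_{k,s}(\lam)P^{s-k}\big|<P^{s-k-\delta}\qquad(0<\tau\le1).
\]
\end{theorem}

When $s<k$, the inequality $|F_{\lam}(\x)|<\tau$ has only finitely many solutions for almost every $\lam$; see \eqref{first} below. When $s=k=2$, the form factorises, and one meets the classical problem of counting rational approximations to a typical real number \cite{Sch}. There remains the critical case $s=k\ge3$. Here the nearest earlier result known to us is due to Schindler \cite{Schi}. Extending work of Bourgain \cite{Bou} on quadratic forms, she proved that almost all ternary diagonal forms take values $O(P^{k-3+\eps})$ at integer points of size $P$. For $k=3$ this misses bounded values by a factor $P^\eps$. Critical cases are understood for the larger family of forms $F(g\x)$ with $g$ random in $\mathrm{SL}_s(\R)$, where Rogers' mean value formula is available; see Kleinbock and Skenderi \cite{KS}. The diagonal forms are a null set in that family.

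Our main result settles the critical case. Let $\Sigma=\{\bu\in\R^s:|\bu|=1\}$, let $\sigma$ be Lebesgue measure on the faces of $\Sigma$, and define
\[
\J(\lam)=\lim_{\eps\to0+}\frac1{2\eps}\,\sigma\{\bu\in\Sigma:\ |F_{\lam}(\bu)|<\eps\}.
\]
For $s\ge3$ this limit exists and is positive, and it equals $(s-k)J_{k,s}(\lam)$ if $s>k$. For $k\ge3$ we put $g=2$ when $k$ is odd, $g=2^k$ when $k$ is even, and
\[
\kappa=g\Big(\frac{2\zeta(k-1)}{\zeta(k)}-1\Big),\qquad \phi(P)=\sqrt{\log P\,\log\log\log P}.
\]

\begin{theorem}\label{thm2}
Let $s=k\ge3$. For almost every $\lam\in\la$, one has
\[
N_{\lam}(P;\tau)=2\tau\J(\lam)\log P+O_{\lam}(\phi(P))
\]
as $P\to\infty$, uniformly for $0<\tau\le1$. More precisely, the error $E_{\lam}(P;\tau)=N_{\lam}(P;\tau)-2\tau\J(\lam)\log P$ has the following properties.

{\rm(i)} For almost every $\lam\in\la$, for all $\tau>0$ and for both signs,
\[
\limsup_{P\to\infty}\ \sup_{0<t\le\tau}\frac{|E_{\lam}(P;t)|}{\phi(P)}
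=\limsup_{P\to\infty}\frac{\pm E_{\lam}(P;\tau)}{\phi(P)}=2\sqrt{\kappa\tau\J(\lam)} .
\]

{\rm(ii)} If $\tau>0$ is fixed and $\lam$ has any absolutely continuous distribution on $\la$, then $E_{\lam}(P;\tau)/\sqrt{2\kappa\tau\J(\lam)\log P}$ converges in distribution to the standard normal law.
\end{theorem}

Thus neither the number of variables nor the error term can be improved. For $s>k$, the same method lets $\tau$ shrink until only $(\log P)^{1+\eps}$ solutions are expected. For comparison, \cite{SWZ} obtains an asymptotic formula for $\tau\ge P^{-1/2}$.

\begin{theorem}\label{thm3}
Let $s>k\ge2$ and $\eps>0$. For almost every $\lam\in\la$, one has
\[
N_{\lam}(P;\tau)=2\tau J_{k,s}(\lam)P^{s-k}\bigg(1+O_{\lam,\eps}\bigg(P^{-\frac1{9k}}+\Big(\frac{(\log P)^{1+\eps}}{\tau P^{s-k}}\Big)^{\frac15}\bigg)\bigg)
\]
for all large $P$ and $P^{k-s}(\log P)^{1+\eps}\le\tau\le1$. On the other hand, for almost every $\lam\in\la$, the ratio $N_{\lam}(P;\tau)/(\tau P^{s-k})$ is unbounded as $P\to\infty$ with $\tau=P^{k-s}(\log P)^{1/(s-1)}$.
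\end{theorem}

Since $N_{\lam}(P;\tau)$ increases with $\tau$, this contains Theorem~\ref{thm1} with $\delta=\frac1{10k}$. We have not optimised the exponents $\frac1{9k}$ and $\frac15$, and we do not determine the exact power of $\log P$ at which the formula starts to hold.

Finally, we have a theorem of Khintchine type for every degree and every $s\ge3$. It needs no monotonicity.

\begin{theorem}\label{thm4}
Let $s\ge3$, $k\ge2$ and $\mu\in\R$. Let $\psi:\mathbb{N}\to[0,\infty)$ satisfy $\psi(q)=o(q^k)$, and put $\Psi(P)=\sum_{q\le P}\psi(q)q^{s-k-1}$. For almost every $\lam\in\la$, the number of $\x\in\mathbb{Z}^s$ with
\[
1\le|\x|\le P,\qquad |F_{\lam}(\x)-\mu|<\psi(|\x|)
\]
is bounded if $\Psi$ is bounded, and is asymptotic to $2\J(\lam)\Psi(P)$ otherwise.
\end{theorem}

In particular, almost every indefinite additive form of degree $k\ge3$ in $k$ variables takes a dense set of values at integer points.

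We now describe the method. When $s=k$, a dyadic range of $|\x|$ contains only $O(1)$ solutions on average, so the factor $(\log P)^{4s}$ in the minor arc estimate of \cite{SWZ} cannot be afforded. Like \cite{SWZ}, we use a second moment in $\lam$, but we use no exponential sums. Each $\x$ defines a thin slab in the space of coefficients, and the overlap of two slabs is controlled by the angle between them. An elementary spacing estimate for these angles, in the tradition of Schmidt \cite{Sch} and Gallagher \cite{Ga}, gives a variance bound with no loss. This proves Theorems~\ref{thm3} and~\ref{thm4}.

For Theorem~\ref{thm2} we also need the variance on very small cubes, and slightly more than two moments. Both are deduced from the same variance bound. The point is that arbitrary displacements of two non-parallel slabs are realised by a single translation of $\lam$. This observation underlies Davidson's work on line processes \cite{Da}. The comparison of thin and thick slabs in our tail estimate is inspired by Guth, Solomon and Wang \cite{GSW}. We then use martingale approximation by blocks, as in Philipp and Stout \cite{PS}, and chaining, as in Philipp \cite{Ph}. For linear forms, central limit theorems with variances of a similar shape were obtained from homogeneous dynamics by Dolgopyat, Fayad and Vinogradov \cite{DFV} and by Bj\"orklund and Gorodnik \cite{BG}.

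Section~\ref{sec:notation} fixes the notation and states four lemmas. The first two are proved in Sections~\ref{sec:singular} and~\ref{sec:variance}, and they yield Theorems~\ref{thm3} and~\ref{thm4} in Section~\ref{sec:first}. The other two are proved in Section~\ref{sec:local}, and Theorem~\ref{thm2} follows in Section~\ref{sec:proof}.

\section{Notation}\label{sec:notation}

We assume that $s\ge3$, and we put $\eta=\frac1{2k}$. It suffices to work in a fixed closed cube $\Omega\subset\la$ with sides parallel to the axes. The symbols $\PP$, $\E$ and $\|\cdot\|_p$ refer to normalised Lebesgue measure on $\Omega$. Implicit constants may depend on $k$, $s$ and $\Omega$. For $\x\ne\mathbf0$ and $\ba,\bb\in\Sigma$, write
\[
\x^k=(x_1^k,\dots,x_s^k),\qquad \ba_{\x}=(\x/|\x|)^k\in\Sigma,\qquad \theta(\ba,\bb)=\min(|\ba-\bb|,|\ba+\bb|).
\]
Then $F_{\lam}(\x)=|\x|^k\lam\cdot\ba_{\x}$. We write $\x\sim\y$ if $\theta(\ba_{\x},\ba_{\y})=0$. For $W\ge0$ and $\ba\in\Sigma$, integration over a variable $\lambda_i$ with $|a_i|=1$ gives
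\begin{equation}\label{first}
\E\,W(\lam\cdot\ba)\ll\int_{\R}W(t)\,dt .
\end{equation}
This holds for every $s\ge1$. It shows that the expected number of nonzero solutions of $|F_{\lam}(\x)|<\tau$ is $O(\tau\sum_qq^{s-k-1})$, which is finite for $s<k$.

Fix a small $c_0>0$ such that $|F_{\lam}(\bu)|>c_0$ whenever $\lam\in\Omega$ and $\bu\in\Sigma$ has only one coordinate of modulus greater than $2c_0$. We call an integer point $\x$ with $|\x|=q\ge1$ \emph{regular} if
\begin{itemize}
\item[(R1)] exactly one of its coordinates has modulus $q$;
\item[(R2)] all its coordinates have modulus at least $q^{1-\eta}$;
\item[(R3)] at least two of its coordinates have modulus at least $c_0q$.
\end{itemize}
Let $\mathcal A_q$ be the set of these points. Among the points with $|\x|=q$, only $O(q^{s-1-\eta})$ violate (R1) or (R2). Also, $\gcd(\x)$ divides $q$, and
\begin{equation}\label{gcd}
\#\{\x:\ |\x|=q,\ \gcd(\x)=d\}\ll q^{s-1}d^{-2}.
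\end{equation}

Let $W_q:\R\to[0,M]$ $(q\in\mathbb N)$ be Borel functions supported in $[-c_0,c_0]$, all but finitely many of them zero. For $1\le D\le\infty$, define
\[
v_q=q^{s-1}\int_{\R}W_q(t)\,dt,\qquad V=\sum_qv_q,
\]
\[
X_D=\sum_q\sum_{\substack{\x\in\mathcal A_q\\ \gcd(\x)\le D}}W_q(\lam\cdot\ba_{\x}),\qquad
Y=\sum_qq^{s-1}\int_\Sigma W_q(F_{\lam}(\bu))\,d\sigma(\bu).
\]
Points violating (R3) have weight zero. Hence \eqref{first} and \eqref{gcd} give
\begin{equation}\label{omitted}
\Big\|\sum_{\x\ne\mathbf0}W_{|\x|}(\lam\cdot\ba_{\x})-X_D\Big\|_1\ll\sum_qv_q(q^{-\eta}+D^{-1}).
\end{equation}
The first lemma evaluates $Y$.

\begin{lemma}\label{singular}
For $\lam\in\Omega$, the image of $\sigma$ under $F_{\lam}$ has density $\J(\lam)+O(|t|^{1/k})$ at $t\in[-c_0,c_0]$. On $\Omega$ we have $\J(\lam)\asymp1$ and $\J(\lam)-\J(\lam')\ll|\lam-\lam'|^\eta$. If $s>k$, then $\J=(s-k)J_{k,s}$.
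\end{lemma}

The second is the variance bound.

\begin{lemma}\label{variance}
We have
\[
\|X_D-Y\|_2^2\ll M\sum_qv_q\sum_{\substack{d\mid q\\ d\le D}}\frac1d+V\sum_qv_q(q^{-\eta}+D^{-1}).
\]
\end{lemma}

The remaining lemmas concern $s=k\ge3$. Put $c=\frac1{16k}$ and $m=m(\lam)=2\J(\lam)$. For an interval $I\subseteq[0,1)$ of length $|I|$, and for $A\ge1$ and $L\ge0$, let
\begin{align*}
U(I,A,L)&=\#\{\x\text{ regular}:\ A<|\x|\le Ae^L,\ |F_{\lam}(\x)|\in I\},\\
\Gamma(I,L)&=g\sum_{(d_1,d_2)=1}|d_1^{-k}I\cap d_2^{-k}I|\,\big(L-|\log(d_1/d_2)|\big)_+ ,
\end{align*}
where $d_1,d_2$ are positive integers and $t_+=\max(t,0)$. Since
\[
\zeta(k)\sum_{(d_1,d_2)=1}\max(d_1,d_2)^{-k}=\sum_{n\ge1}(2n-1)n^{-k}=2\zeta(k-1)-\zeta(k),
\]
we have
\begin{equation}\label{Gamma}
\Gamma(I,L)\le\kappa|I|L,\qquad \Gamma([0,\tau),L)\sim\kappa\tau L\quad(L\to\infty).
\end{equation}
If $\Omega$ is partitioned into equal cubes of side $h$, then $\E_h$ denotes averaging over these cubes.

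\begin{lemma}\label{local}
Let $A$ be sufficiently large, $L\ge1$, and $h=RA^{-k}$ with $1\le R\le A$. Then $U=U(I,A,L)$ satisfies
\[
\big\|\E_hU-|I|Lm\big\|_1\ll LR^{-c},\qquad
\big\|\E_h(U^2)-(|I|Lm)^2-\Gamma(I,L)m\big\|_1\ll L^2R^{-c}.
\]
\end{lemma}

\begin{lemma}\label{tail}
Let $A$ be sufficiently large, $L\in\mathbb N$ and $1\le R\le A$. Then
\[
\|(U(I,A,L)-RL)_+\|_2^2\ll L^2R^{-c}.
\]
\end{lemma}

\section{The singular integral}\label{sec:singular}

\begin{proof}[Proof of Lemma \ref{singular}]
Consider a face of $\Sigma$, say one with $u_1=\pm1$. Let $p_i'$ and $p_i''$ be the densities of the images under $u\mapsto\lambda_iu^k$ of Lebesgue measure on $2c_0<|u|\le1$ and on $|u|\le2c_0$, respectively. The face contributes the density
\[
\big((p_2'+p_2'')*\cdots*(p_s'+p_s'')\big)(t-\lambda_1u_1^k).
\]
Each $p\in\{p_i',p_i''\}$ is a constant multiple of $|t|^{1/k-1}$ on one or two bounded intervals, and vanishes elsewhere. Hence
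\[
\int_{\R}p(t)\,dt\le2,\qquad\int_{\R}|p(t+\eps)-p(t)|\,dt\ll|\eps|^{1/k}.
\]
By the choice of $c_0$, the term $p_2''*\cdots*p_s''$ contributes nothing for $|t|\le c_0$. Every other term contains a bounded factor $p_i'$ and, as $s\ge3$, at least one more factor. It is therefore bounded and H\"older continuous with exponent $1/k$. This proves the first assertion and the bound $\J\ll1$.

It follows that $\sigma\{|F_{\lam}|<\eps\}=2\eps\J(\lam)+O(\eps^{1+1/k})$. On $\Sigma$ we have $|F_{\lam}-F_{\lam'}|\le s|\lam-\lam'|$. Taking $\eps=|\lam-\lam'|^{1/2}$, we obtain $\J(\lam)-\J(\lam')\ll|\lam-\lam'|^\eta$.

For $0<\alpha<\beta$, dominated convergence gives
\begin{align*}
\frac1{2\eps}\operatorname{vol}\{\x\in\R^s:\alpha\le|\x|\le\beta,\ |F_{\lam}(\x)|<\eps\}
&=\frac1{2\eps}\int_\alpha^\beta r^{s-1}\sigma\{|F_{\lam}|<\eps r^{-k}\}\,dr\\
&\to\J(\lam)\int_\alpha^\beta r^{s-k-1}dr
\end{align*}
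as $\eps\to0$. The form has a nonsingular real zero with $\alpha<|\x|<\beta$, so the limit is positive. By continuity, $\J\gg1$ on $\Omega$. If $s>k$, the computation is also valid for $\alpha=0$ and $\beta=1$. In that case the integral defining $J_{k,s}(\lam)$ converges absolutely, and it equals the limit by Fourier inversion.
\end{proof}

\section{The variance estimate}\label{sec:variance}

Let $\Sigma^*$ be the set of $\bu\in\Sigma$ with at least two coordinates of modulus at least $c_0/2$. To $\x\in\mathcal A_q$ we attach the cell
\[
\mathcal C_{\x}=\{\bu\in\Sigma:\ |q\bu-\x|<1/2\}\subset\Sigma^*.
\]
For fixed $q$ the cells are disjoint, and by (R1) each has measure $q^{1-s}$. On $\mathcal C_{\x}$ we have $|\bu^k-\ba_{\x}|\le k/q$. We begin with the spacing estimate.

\begin{lemma}\label{spacing}
For $t>0$, $\bb\in\Sigma$ and $q,r\in\mathbb N$, we have
\begin{gather}
\sigma\{\bu\in\Sigma^*:\ \theta(\bu^k,\bb)\le t\}\ll t^{1+1/k},\label{sp1}\\
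\#\{(\x,\y)\in\mathcal A_q\times\mathcal A_r:\ 0<\theta(\ba_{\x},\ba_{\y})\le t\}\ll(qr)^{s-1}t^{1+1/k}.\label{sp2}
\end{gather}
\end{lemma}

\begin{proof}
On each face of $\Sigma$ there are at least two free coordinates. In \eqref{sp1}, one of them has modulus at least $c_0/2$ and is confined to a set of measure $O(t)$. Another is confined to a set of measure $O(t^{1/k})$. This proves \eqref{sp1}.

For \eqref{sp2}, assume that $r\le q$. If $t\ge1/q$, we fix $\y$ and apply \eqref{sp1}, with $(k+1)t$ in place of $t$, to the union of the cells $\mathcal C_{\x}$.

Now let $t<1/q$. By symmetry we may suppose that $|y_1|=r$. Then $(|x_1|/q)^k>1-1/q$, so that $|x_1|=q$. For $2\le i\le s$, put $n_i=|x_i|r-|y_i|q$. We have $|(|x_i|/q)^k-(|y_i|/r)^k|\le t$, and hence (R2) gives
\[
|n_i|\le qr\,t\,q^{\eta(k-1)}\le B,\qquad\text{where }B=qr\,t^{(k+1)/(2k)}.
\]
If every $n_i$ were zero, the coordinates of $\ba_{\x}$ and $\ba_{\y}$ would agree in modulus. Since $\ba_{\x}\ne\pm\ba_{\y}$, it would follow from (R2) that $\theta(\ba_{\x},\ba_{\y})\ge2q^{-1/2}>t$. So some $n_i$ is nonzero. All the $n_i$ are divisible by $d=(q,r)$, and therefore $d\le B$.

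Each $n_i$ now has at most $3B/d$ possible values. Each value allows at most $d$ choices of $|x_i|$, and then $|y_i|$ is determined. The number of pairs is thus $O(B^{s-1})$. This proves \eqref{sp2}, because $s-1\ge2$ and $t<1$.
\end{proof}

For $\eps>0$ and $\theta=\theta(\ba,\bb)$, put $\Theta_\eps(\ba,\bb)=\theta^{-1}\min(1,\eps/\theta)$ if $\theta>0$, and $\Theta_\eps(\ba,\bb)=0$ if $\theta=0$. As $1<1+1/k<2$, summation over dyadic ranges of $\theta$ in Lemma~\ref{spacing} gives
\begin{equation}\label{Theta}
\int_{\Sigma^*}\Theta_\eps(\bu^k,\bb)\,d\sigma(\bu)\ll\eps^{1/k},\qquad
\sum_{\x\in\mathcal A_q}\sum_{\y\in\mathcal A_r}\Theta_\eps(\ba_{\x},\ba_{\y})\ll(qr)^{s-1}\eps^{1/k}.
\end{equation}

\begin{lemma}\label{two}
Fix a compactly supported Lipschitz function $\rho\ge0$ on $\R^s$. For integrable functions $W,W'\ge0$ on $\R$, put $\omega=\int W\int W'$ and
\[
K(\ba,\bb)=\int_{\R^s}\rho(\lam)W(\lam\cdot\ba)W'(\lam\cdot\bb)\,d\lam .
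\]
If $\ba,\bb\in\Sigma$ and $\theta=\theta(\ba,\bb)>0$, then $K(\ba,\bb)\ll\omega/\theta$. If moreover $|\ba'-\ba|/\theta$ is sufficiently small, then
\[
K(\ba',\bb)-K(\ba,\bb)\ll\omega|\ba'-\ba|\theta^{-2}.
\]
\end{lemma}

\begin{proof}
The sine of the angle between $\ba$ and $\bb$ is comparable to $\theta$. On the plane that they span, the map $\lam\mapsto(\lam\cdot\ba,\lam\cdot\bb)$ therefore has Jacobian $\asymp\theta$. This gives the first bound. It also provides a vector $\bw$ with
\begin{equation}\label{dual}
\bw\cdot\ba=1,\qquad\bw\cdot\bb=0,\qquad|\bw|\ll\theta^{-1}.
\end{equation}
The linear map $T\lam=\lam+(\lam\cdot(\ba'-\ba))\bw$ satisfies $T\lam\cdot\ba=\lam\cdot\ba'$ and $T\lam\cdot\bb=\lam\cdot\bb$. Hence $K(\ba',\bb)$ is obtained from $K(\ba,\bb)$ on replacing $\rho$ by $|\det T|^{-1}\rho\circ T^{-1}$. These two functions are supported in a fixed ball and differ by $O(|\ba'-\ba|/\theta)$. The second bound now follows from the first, applied with a weight that majorises this ball.
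\end{proof}

\begin{proof}[Proof of Lemma \ref{variance}]
Choose $\rho$ with $\rho\ge1$ on $\Omega$. Let $\mathcal B_q=\{\x\in\mathcal A_q:\gcd(\x)\le D\}$, and put
\[
X^{(q)}=\sum_{\x\in\mathcal B_q}W_q(\lam\cdot\ba_{\x}),\qquad
Y^{(q)}=q^{s-1}\sum_{\x\in\mathcal B_q}\int_{\mathcal C_{\x}}W_q(\lam\cdot\bu^k)\,d\sigma(\bu).
\]
Let $r\le q$, and form $K$ with $W=W_q$ and $W'=W_r$. Then $\int\rho\,(X^{(q)}-Y^{(q)})(X^{(r)}-Y^{(r)})\,d\lam$ is the sum, over $\x\in\mathcal B_q$ and $\y\in\mathcal B_r$, of the mean value of
\[
\big(K(\ba_{\x},\ba_{\y})-K(\bu^k,\ba_{\y})\big)-\big(K(\ba_{\x},\bv^k)-K(\bu^k,\bv^k)\big)
\]
over $(\bu,\bv)\in\mathcal C_{\x}\times\mathcal C_{\y}$. Set aside the terms $K(\ba_{\x},\ba_{\y})$ with $\x\sim\y$. With $\bb=\ba_{\y}$ or $\bb=\bv^k$, what is left of each bracket is, for almost all $(\bu,\bv)$,
\[
\ll\omega\big(\Theta_{1/q}(\ba_{\x},\bb)+\Theta_{1/q}(\bu^k,\bb)\big).
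\]
Indeed, the second bound of Lemma~\ref{two} applies when $q\theta(\ba_{\x},\bb)$ is large. Otherwise both angles are $O(1/q)$, and we apply the first bound to each term. By \eqref{Theta}, the total contribution is
\[
\ll\omega(qr)^{s-1}q^{-1/k}=v_qv_rq^{-1/k}.
\]
Its sum over $r\le q$ and over $q$ is $O(V\sum_qv_qq^{-\eta})$.

A point $\x$ has at most $2^s\gcd(\x)$ partners $\y\sim\x$ with $|\y|\le|\x|$. By \eqref{gcd}, the terms that were set aside contribute
\begin{equation}\label{diagonal}
\sum_{q,r}\ \sum_{\substack{\x\in\mathcal B_q,\ \y\in\mathcal B_r\\ \x\sim\y}}\int\rho(\lam)W_q(\lam\cdot\ba_{\x})W_r(\lam\cdot\ba_{\y})\,d\lam
\ll M\sum_qv_q\sum_{\substack{d\mid q\\ d\le D}}\frac1d .
\end{equation}
This proves the lemma with $Y'=\sum_qY^{(q)}$ in place of $Y$.

Only those $\bu$ with two coordinates of modulus greater than $2c_0$ contribute to $Y$. For such $\bu$ and $q\ge1/c_0$, the integer point nearest to $q\bu$ has norm $q$ and satisfies (R3). Hence the contributing $\bu$ that lie in no cell $\mathcal C_{\x}$ with $\x\in\mathcal B_q$ form a set of measure $O(q^{-\eta}+D^{-1})$. For $q<1/c_0$ this is trivial. By \eqref{first}, we get $\|Y-Y'\|_1\ll\sum_qv_q(q^{-\eta}+D^{-1})$. Lemma~\ref{singular} shows that $0\le Y-Y'\le Y\ll V$ on $\Omega$. Thus $\|Y-Y'\|_2^2\ll V\|Y-Y'\|_1$, and the lemma follows.
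\end{proof}

When $D=\infty$, we shall combine Lemma~\ref{variance} with the estimate $\sum_{q\le x}\sum_{d\mid q}d^{-1}\ll x$.

\section{Proofs of Theorems \ref{thm3} and \ref{thm4}}\label{sec:first}

\begin{proof}[Proof of Theorem \ref{thm4}]
If $\Psi$ is bounded, the expected total number of solutions is finite by \eqref{first}. Suppose that $\Psi$ is unbounded, and let $\chi_q$ be the indicator function of $\{t:|q^kt-\mu|<\psi(q)\}$. After replacing finitely many values of $\psi$ by zero, we may assume that every $\chi_q$ is supported in $[-c_0,c_0]$.

Given $V\ge2$, take $W_q=\eps_q\chi_q$, with $\eps_q\in[0,1]$ chosen so that $\sum_{r\le q}v_r=\min(V,2\Psi(q))$ for all $q$. Put
\[
S(V)=\sum_{\x\ne\mathbf0}W_{|\x|}(\lam\cdot\ba_{\x}).
\]
Then $S(V)$ is non-decreasing in $V$, and $S(2\Psi(P))$ is the number to be evaluated. Since $v_q\ll q^{s-1}$, splitting at $q=V^{1/(2s)}$ shows that $\sum_qv_qq^{-\eta}\ll V^{1-2\gamma}$, where $\gamma=\eta/(4s)$. Now \eqref{omitted} and Lemma~\ref{variance}, with $M=1$ and $D=V$, give
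\[
\|S(V)-Y\|_1\ll(V\log V)^{1/2}+V^{1-\gamma}\ll V^{1-\gamma}.
\]
The supports of the $\chi_q$ shrink to $0$, so $Y\sim\J(\lam)V$ by Lemma~\ref{singular}. For $V_n=n^{2/\gamma}$ the series $\sum_nV_n^{-\gamma}$ converges, and hence $S(V_n)\sim\J(\lam)V_n$ almost everywhere. As $V_{n+1}/V_n\to1$, monotonicity completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $\tau\le2$ and $T=\tau P^{s-k}$, and fix $q_0$ with $q_0^k\ge2/c_0$. Let $W_q$ be the indicator function of $(-\tau q^{-k},\tau q^{-k})$ for $q_0<q\le P$, and zero otherwise. Lemma~\ref{singular} gives $Y=2J_{k,s}(\lam)T+O(TP^{-1/2})$, so Lemma~\ref{variance} yields
\begin{equation}\label{XT}
\|X_\infty-2J_{k,s}T\|_2^2\ll T+T^2P^{-\eta}.
\end{equation}
For large $P$, the range of $(P,\tau)$ in the theorem is covered by the boxes
\[
2^j\le P\le2^{j+1},\qquad 2^i\le2^{j(s-k)}\tau\le2^{i+1},\qquad\text{where } j^{1+\eps}\ll2^i\le2^{j(s-k)}.
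\]
On such a box $T\asymp2^i$. Put $\Delta=2^{-j/(9k)}+(j^{1+\eps}2^{-i})^{1/5}\ll1$, and divide each side of the box into $\lceil1/\Delta\rceil$ equal parts. Call the box bad if $|X_\infty-2J_{k,s}T|>\Delta T$ at some grid point, or if there are more than $\Delta T$ irregular solutions with $|\x|>q_0$ at the corner where $P$ and $\tau$ are largest. By \eqref{XT} and \eqref{omitted}, the box is bad with probability
\[
\ll\Delta^{-4}(2^{-i}+2^{-j\eta})\ll j^{-4(1+\eps)/5}2^{-i/5}+2^{-j/(18k)}.
\]
The sum over $i$ is $O(j^{-1-\eps}+j2^{-j/(18k)})$, which is summable over $j$. So almost every $\lam$ has only finitely many bad boxes. Both counting functions are monotonic in $P$ and $\tau$. Hence $N_{\lam}(P;\tau)=2J_{k,s}(\lam)T+O(\Delta T)$ throughout every other box. This is the first assertion.

By Theorem~\ref{thm4}, for almost every $\lam$ there are infinitely many $\z$ with
\[
|F_{\lam}(\z)|<\frac{|\z|^{k-s}}{\log|\z|\,\log\log|\z|}.
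\]
Given $B\ge1$, let $n=\lfloor B(\log|\z|)^{1/(s-1)}\rfloor$, $P=n|\z|$ and $\tau=P^{k-s}(\log P)^{1/(s-1)}$. When $|\z|$ is large, all of $\z,2\z,\dots,n\z$ are counted by $N_{\lam}(P;\tau)$, and $n\sim B\tau P^{s-k}$. Since $B$ is arbitrary, the second assertion follows.
\end{proof}

\section{The local moments}\label{sec:local}

From now on $s=k\ge3$. Let $A$ be large and $L\ge0$. Suppose that, for $A<q\le Ae^L$, the function $W_q\le M$ is supported in $[-A^{1-k},A^{1-k}]$ and has integral $\omega q^{-k}$, and that $W_q=0$ for all other $q$. Then $v_q=\omega/q$, and Lemmas~\ref{singular} and~\ref{variance} give
\begin{equation}\label{block}
\|X_\infty-\omega L\J\|_2^2\ll M\omega(L+1)+\omega^2(L+1)^2A^{-\eta}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{local}]
We allow any $L\ge0$ in the first two steps. For $A<q\le Ae^L$, let $W_q$ be the indicator function of $\{t:q^k|t|\in I\}$, so that $U=X_\infty$. Put $h'=R^{-1/2}h$ and
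\[
\widetilde W_q(t)=\frac1{2h'}\int_{-h'}^{h'}W_q(t-t')\,dt',
\]
and let $\widetilde U$ be the sum $X_\infty$ formed with these weights. We have $\widetilde W_q\le R^{-1/2}$, so \eqref{block} gives
\begin{equation}\label{smooth}
\big\|\widetilde U-|I|Lm\big\|_2\ll(L+1)R^{-1/(4k)}.
\end{equation}
Note also that $\E_hm=m+O(R^{-\eta})$ and $\E_h(m^2)=m^2+O(R^{-\eta})$, by Lemma~\ref{singular}.

\smallskip
\noindent{\bf Step 1.} \emph{Moving the slabs.} Let $\ba,\bb\in\Sigma$ with $\theta=\theta(\ba,\bb)>0$, and let $|t|,|t'|\le h'$. Put
\[
f(\lam)=W_q(\lam\cdot\ba)W_r(\lam\cdot\bb),\qquad f^*(\lam)=W_q(\lam\cdot\ba-t)W_r(\lam\cdot\bb-t').
\]
We claim that
\begin{equation}\label{move}
\|\E_h(f-f^*)\|_1\ll(qr)^{-k}\,\Theta_{R^{-1/2}}(\ba,\bb).
\end{equation}
By \eqref{dual} and its analogue with $\ba$ and $\bb$ interchanged, $f^*(\lam)=f(\lam-\bw)$ for some $\bw$ with $|\bw|\ll h'/\theta$. If $|\bw|>h$, then $\theta\ll R^{-1/2}$, and \eqref{move} follows from the first bound of Lemma~\ref{two}.

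Suppose that $|\bw|\le h$. For each cube $Q$ of the partition, $|\int_Q(f-f^*)|$ is at most the integral of $f$ over the symmetric difference of $Q$ and $Q-\bw$. Hence the left side of \eqref{move} is $O(\int_{\mathscr N}f)$, where $\mathscr N$ is the set of points within distance $|\bw|$ of the boundary of some $Q$. On $\mathscr N$ every coordinate has modulus $\asymp1$. A ray from the origin that meets $\mathscr N$ is therefore uniformly transverse to the $O(1/h)$ hyperplanes of the partition, and so it meets $\mathscr N$ in a set of length $O(|\bw|/h)$. If the ray contains a point of $\mathscr N$ where $f\ne0$, then its unit direction $\bv$ satisfies $\bv\cdot\ba\ll q^{-k}$ and $\bv\cdot\bb\ll r^{-k}$. By Lemma~\ref{two}, applied on the unit ball, these directions have spherical measure $O((qr)^{-k}/\theta)$. In polar coordinates we find that
\[
\int_{\mathscr N}f\,d\lam\ll\frac{(qr)^{-k}}{\theta}\cdot\frac{|\bw|}h,
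\]
which proves \eqref{move}. For a single slab we may take $|\bw|\le h'$, and the same argument gives
\begin{equation}\label{move1}
\big\|\E_h\big(W_q(\lam\cdot\ba)-W_q(\lam\cdot\ba-t)\big)\big\|_1\ll q^{-k}R^{-1/2}.
\end{equation}

\smallskip
\noindent{\bf Step 2.} \emph{The first moment.} We average \eqref{move1} over $t$, sum over $\ba=\ba_{\x}$ and use \eqref{smooth}. This gives
\begin{equation}\label{mean}
\big\|\E_hU-|I|Lm\big\|_1\ll(L+1)R^{-1/(4k)}\qquad(L\ge0),
\end{equation}
which contains the first assertion.

\smallskip
\noindent{\bf Step 3.} \emph{Non-parallel pairs.} Now let $L\ge1$. Expand $U^2$ and $\widetilde U^2$ as sums over pairs $(\x,\y)$, and let $\Pi$ and $\widetilde\Pi$ be the parts with $\x\sim\y$. By \eqref{diagonal}, we have $\|\widetilde\Pi\|_1\ll LR^{-1/2}$. Averaging \eqref{move} over $t,t'$ and using \eqref{Theta}, we obtain
\[
\big\|\E_h\big((U^2-\Pi)-(\widetilde U^2-\widetilde\Pi)\big)\big\|_1\ll R^{-1/(2k)}\sum_{A<q,r\le Ae^L}\frac1{qr}\ll L^2R^{-1/(2k)}.
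\]
Together with \eqref{smooth}, this yields
\begin{equation}\label{transverse}
\big\|\E_h(U^2-\Pi)-(|I|Lm)^2\big\|_1\ll L^2R^{-1/(4k)}.
\end{equation}

\smallskip
\noindent{\bf Step 4.} \emph{Parallel pairs.} Let $\x\sim\y$ be regular, and write $|\x|/|\y|=d_1/d_2$ in lowest terms. Then $\x=d_1\z$ with $\z\in\mathbb Z^k$, and $\y$ is obtained from $d_2\z$ by one of $g$ changes of sign. These are the overall changes of sign if $k$ is odd, and all the coordinatewise ones if $k$ is even. Thus
\[
\Pi=g\sum_{(d_1,d_2)=1}\Pi_{d_1,d_2},
\]
where $\Pi_{d_1,d_2}$ counts the $\z$ for which $d_1\z$ and $d_2\z$ are regular, $A'<|\z|\le A'e^{L'}$ and $|F_{\lam}(\z)|\in I'$. Here
\[
A'=\frac A{\min(d_1,d_2)},\qquad L'=\big(L-|\log(d_1/d_2)|\big)_+,\qquad I'=d_1^{-k}I\cap d_2^{-k}I.
\]
Put $B=R^c$. By \eqref{first}, we have $\|\Pi_{d_1,d_2}\|_1\ll L\max(d_1,d_2)^{-k}$. Since $k\ge3$, the terms with $\max(d_1,d_2)>B$ contribute $O(L/B)$ to $\|\Pi\|_1$, and likewise to $\Gamma(I,L)$.

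Let $d_1,d_2\le B$. Positive multiples of regular points are regular. Hence $\Pi_{d_1,d_2}$ differs from $U(I',A',L')$ only through irregular $\z$, and by \eqref{omitted} the difference has $L^1$ norm $O((A/B)^{-\eta})$. Also $h=R'(A')^{-k}$ with $RB^{-k}\le R'\le A'$, and $A'\ge A^{1/2}$. So \eqref{mean} applies to $U(I',A',L')$. On summing over $d_1$ and $d_2$, we find that
\[
\|\E_h\Pi-\Gamma(I,L)m\|_1\ll LB^2(RB^{-k})^{-1/(4k)}+LB^{-1}\ll LR^{-c}.
\]
This and \eqref{transverse} prove the second assertion.
\end{proof}

\begin{proof}[Proof of Lemma \ref{tail}]
We have
\[
(U(I,A,L)-RL)_+\le\sum_{j=0}^{L-1}\big(U([0,1),Ae^j,1)-R\big)_+ .
\]
It therefore suffices to treat $U=U([0,1),A,1)$. Since $\|U\|_2\ll1$ by \eqref{block}, we may assume that $R$ is large.

Fix $0<\eps\le1/2$ with $4\eps m\le1$ on $\Omega$. Let $U^*$ count the regular $\x$ with $A<|\x|\le eA$ and $|F_{\lam}(\x)|<2\eps R$. By \eqref{block}, we have $\|U^*-2\eps Rm\|_2^2\ll R+R^2A^{-\eta}$, and hence $\PP(U^*>R)\ll R^{-\eta}$.

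Partition $\Omega$ into cubes of side $h$, where $\eps R/2\le kh(eA)^k\le\eps R$. On each cube, $F_{\lam}(\x)$ varies by at most $\eps R$ when $|\x|\le eA$. Let $\mathscr K$ be the union of the cubes that contain a point where $U>R$. Then $U^*>R$ throughout $\mathscr K$, so that $\PP(\mathscr K)\ll R^{-\eta}$. By Lemma~\ref{local},
\[
\|(U-R)_+\|_2^2\le\E(\mathbf 1_{\mathscr K}U^2)=\E\big(\mathbf 1_{\mathscr K}\E_h(U^2)\big)\ll\PP(\mathscr K)+R^{-c}\ll R^{-c}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec:proof}

We quote the probabilistic results that we need. Part (a) is Freedman's inequality \cite{Fr}. The two conclusions of (b) are special cases of Stout's law of the iterated logarithm \cite{St} and of the stable central limit theorem for martingales \cite[Section 3.2]{HH}.

\begin{lemma}\label{prob}
Let $\xi_n$ be martingale differences for a filtration $(\mathcal F_n)$, with $|\xi_n|\le B_n$ for non-decreasing constants $B_n$. Put $S_n=\sum_{j\le n}\xi_j$ and $\mathcal V_n=\sum_{j\le n}\E(\xi_j^2\mid\mathcal F_{j-1})$.

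{\rm(a)} For $t,v>0$, we have
\[
\PP\Big(\max_{j\le n}|S_j|\ge t,\ \mathcal V_n\le v\Big)\le2\exp\Big(-\frac{t^2}{2v+2B_nt}\Big).
\]

{\rm(b)} Let $b_n\to\infty$ be constants with $B_n^2\log\log b_n=o(b_n)$. Suppose that $\mathcal V_n/b_n$ converges almost surely to a positive finite random variable $\omega$. Then
\[
\limsup_{n\to\infty}\frac{\pm S_n}{\sqrt{2\omega b_n\log\log b_n}}=1
\]
almost surely, and $S_n/\sqrt{\omega b_n}$ converges in distribution to the standard normal law.
\end{lemma}

We divide the range of $|\x|$ into blocks that are alternately long and short. For $n\ge1$, let $L_n=\lceil\log^3(n+2)\rceil$ if $n$ is odd, and $L_n=\lceil\log^2(n+2)\rceil$ if $n$ is even. With a large constant $A_0$, put
\[
\ell_n=L_1+\cdots+L_n,\qquad A_n=A_0e^{\ell_n},\qquad U_n(I)=U(I,A_{n-1},L_n).
\]
Let $\G_n$ be generated by the coarsest dyadic partition of $\Omega$ into cubes whose side $h_n$ is at most $A_n^{-k}\exp(-\log^2(n+2))$. Let $\G_{-1}$ and $\G_0$ be trivial. These $\sigma$-algebras increase with $n$.

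Let $U_n'(I)$ be the function whose value on each cube of $\G_n$ is the minimum of $U_n(I)$ on that cube. Fix $\beta$ with $\frac1{2+c}<\beta<\frac12$, and define
\[
T_n(I)=\min(U_n'(I),n^\beta),\qquad \xi_n(I)=T_n(I)-\E(T_n(I)\mid\G_{n-2}).
\]
Then $|\xi_n(I)|\le n^\beta$, and the $\xi_n(I)$ with $n$ of a given parity are martingale differences. For $p\in\{0,1\}$, write
\[
S_n^{(p)}(I)=\sum_{\substack{j\le n\\ j\equiv p\,(2)}}\xi_j(I),\qquad
\mathcal V_n^{(p)}(I)=\sum_{\substack{j\le n\\ j\equiv p\,(2)}}\Var(T_j(I)\mid\G_{j-2}).
\]

\begin{lemma}\label{approx}
For almost every $\lam\in\Omega$, we have $U_n([0,1))\ll_{\lam}n^\beta$, and the following holds. If $H$ is a power of $2$, $n\le H$, and the end points of $I=[\alpha,\alpha')\subseteq[0,1)$ are multiples of $1/H$, then
\begin{gather}
\sum_{j\le n}U_j(I)=|I|m\ell_n+S_n^{(0)}(I)+S_n^{(1)}(I)+O_{\lam}(H^\beta),\label{ap1}\\
\mathcal V_n^{(p)}(I)^{1/2}=\Big(m\sum_{\substack{j\le n\\ j\equiv p\,(2)}}\Gamma(I,L_j)\Big)^{1/2}+O_{\lam}(H^\beta).\label{ap2}
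\end{gather}
\end{lemma}

\begin{proof}
Call a quantity negligible if it is $O_C(j^{-C})$ for every $C$, uniformly in $I$.

The function $U_j(I)$ is constant on every cube of $\G_j$ that avoids certain $O(A_j^k)$ hyperplanes. The union $\mathscr K$ of the other cubes has measure $O(h_jA_j^k)=O(\exp(-\log^2j))$. By Lemma~\ref{tail} with $R=\exp(\frac14\log^2j)$, the norm
\[
\|\mathbf 1_{\mathscr K}U_j(I)\|_2\ll RL_j\PP(\mathscr K)^{1/2}+L_jR^{-c/2}
\]
is negligible. Hence so are $\|U_j(I)-U_j'(I)\|_1$ and $\|U_j(I)^2-U_j'(I)^2\|_1$. Next, $h_{j-2}A_{j-1}^k\asymp\exp(kL_{j-1}-\log^2j)$, which lies between $\exp(\log^2j)$ and $A_{j-1}$ for large $j$. So Lemma~\ref{local} applies to $U_j(I)$ and $\G_{j-2}$, with negligible errors.

There are $O(j^{20})$ intervals $I$ whose end points are dyadic rationals with denominator at most $j^{10}$. By the Borel--Cantelli lemma, for almost every $\lam$, all large $j$ and all these $I$, we have $U_j'(I)=U_j(I)$ and
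\begin{equation}\label{cond}
\begin{split}
\E(U_j'(I)\mid\G_{j-2})&=|I|L_jm+O(j^{-3}),\\
\Var(U_j'(I)\mid\G_{j-2})&=\Gamma(I,L_j)m+O(j^{-2}).
\end{split}
\end{equation}

To control the truncation, put $Z_j=(U_j([0,1))-\frac12j^\beta)_+$. For every $I$, we have
\[
0\le U_j'(I)-T_j(I)\le\min(Z_j,\,2j^{-\beta}Z_j^2).
\]
Lemma~\ref{tail} gives $\|Z_j\|_2^2\ll L_j^3j^{-c\beta}$. Since $(2+c)\beta>1$, both series
\[
\sum_jj^{-2\beta}Z_j^2\qquad\text{and}\qquad\sum_jj^{-2\beta}\E(Z_j^2\mid\G_{j-2})
\]
converge almost everywhere. The first shows that, for large $j$, we have $U_j([0,1))\le j^\beta$ and hence $T_j(I)=U_j'(I)$ for all $I$. The second shows that, uniformly in $I$,
\begin{equation}\label{trunc}
\begin{split}
\sum_{j\le H}\E\big(U_j'(I)-T_j(I)\mid\G_{j-2}\big)&\ll_{\lam}H^\beta,\\
\sum_{j\le H}\Var\big(U_j'(I)-T_j(I)\mid\G_{j-2}\big)&\ll_{\lam}H^{2\beta}.
\end{split}
\end{equation}

We may assume that $H$ is large in terms of $\lam$. The terms with $j<H^{1/10}$ contribute $O_{\lam}(H^{1/5})$ to each of the sums occurring in \eqref{ap1} and \eqref{ap2}. For the other $j$, \eqref{cond} is available. Now \eqref{ap1} follows from the first bound in \eqref{trunc}, and \eqref{ap2} follows from the second by Minkowski's inequality.
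\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
For $u>0$ we have $E_{\lam}(P;u\tau)=E_{\lam/u}(P;\tau)$. It therefore suffices to prove (i) for $\tau\le1$ and (ii) for $\tau=1$. In (ii) we may assume that $\lam$ is uniform on $\Omega$, because any density can be approximated in $L^1$ by linear combinations of indicator functions of such cubes.

By \eqref{omitted} and the convergence of $\sum_qq^{-1-\eta}$, for almost every $\lam$ the inequality $|F_{\lam}(\x)|<1$ has only finitely many irregular solutions. By Lemma~\ref{approx}, for almost every $\lam$ we then have
\begin{equation}\label{reduce}
E_{\lam}(P;\tau)=\sum_{j\le n}U_j([0,\tau))-\tau m\ell_n+O_{\lam}(n^\beta)
\end{equation}
uniformly for $A_{n-1}<P\le A_n$ and $0\le\tau\le1$. In this range $\log P\sim\ell_n\asymp n\log^3n$, and $\phi(P)^2\sim\ell_n\log\log\ell_n$.

\smallskip
\noindent{\bf Step 1.} \emph{Dyadic values of $\tau$.} Let $I=[0,\tau)$, where $\tau\in(0,1]$ is a dyadic rational. By \eqref{ap2} and \eqref{Gamma}, almost everywhere
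\[
\mathcal V_n^{(p)}(I)\sim\kappa\tau m\,b_n^{(p)},\qquad\text{where } b_n^{(p)}=\sum_{\substack{j\le n\\ j\equiv p\,(2)}}L_j .
\]
Here $b_n^{(1)}\sim\ell_n$ and $b_n^{(0)}\asymp n\log^2n$. Since $\beta<1/2$, Lemma~\ref{prob}(b) applies to both martingales. For $p=0$ it shows that $S_n^{(0)}(I)=o(\ell_n^{1/2})$ almost everywhere. By \eqref{reduce} and \eqref{ap1}, we conclude that
\[
E_{\lam}(P;\tau)=S_n^{(1)}(I)+o(\ell_n^{1/2}).
\]
The case $p=1$ now proves (ii). It also shows that, almost everywhere,
\begin{equation}\label{LIL}
\limsup_{P\to\infty}\frac{\pm E_{\lam}(P;\tau)}{\phi(P)}=\sqrt{2\kappa\tau m}=2\sqrt{\kappa\tau\J(\lam)}
\end{equation}
for every dyadic rational $\tau\in(0,1]$.

\smallskip
\noindent{\bf Step 2.} \emph{Uniformity in $\tau$.} Let $H=2^\nu$, and let $I\subset[0,1)$ be a dyadic interval of length $2^{-l}$, with $1\le l\le\nu$. By \eqref{ap2} and \eqref{Gamma}, there is a constant $C$, independent of $\lam$, such that
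\[
\mathcal V_H^{(p)}(I)\le2\kappa m2^{-l}\ell_H+O_{\lam}(H^{2\beta})\le Cl^{-6}\ell_H
\]
for almost every $\lam$ and all $\nu\ge\nu_0(\lam)$. We apply Lemma~\ref{prob}(a) with
\[
v=Cl^{-6}\ell_H,\qquad t=t_l=4l^{-2}(C\ell_H\log\nu)^{1/2}.
\]
For large $\nu$ we have $H^\beta t_l\le v$, so the probability there is at most $2\nu^{-4l^2}$. The sum of these bounds over $p$, $I$, $l$ and $\nu\ge2$ converges. Hence, for almost every $\lam$ and all large $\nu$,
\begin{equation}\label{chain}
\max_{n\le H}|S_n^{(p)}(I)|\le t_l\qquad\text{for all these $I$ and both $p$.}
\end{equation}

For $0<\tau\le1$, put $\tau_l=2^{-l}\lfloor2^l\tau\rfloor$. Fix $l_0\ge1$, and let $A_{n-1}<P\le A_n$ with $H/2<n\le H$. The interval $[\tau_{l_0},\tau_\nu)$ is a disjoint union of dyadic intervals, at most one of each length $2^{-l}$ with $l_0<l\le\nu$. The interval $[\tau_\nu,\tau)$ lies in a dyadic interval of length $1/H$. Since $U_j(I)$ is additive and monotonic in $I$, it follows from \eqref{reduce}, \eqref{ap1} and \eqref{chain} that
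\[
|E_{\lam}(P;\tau)-E_{\lam}(P;\tau_{l_0})|\le2\sum_{l_0<l\le\nu}t_l+2t_\nu+O(\ell_H/H)+O_{\lam}(\nu H^\beta).
\]
As $\ell_H\log\nu\asymp\phi(P)^2$, we obtain
\[
\limsup_{P\to\infty}\ \sup_{0<\tau\le1}\frac{|E_{\lam}(P;\tau)-E_{\lam}(P;\tau_{l_0})|}{\phi(P)}\ll\frac1{l_0}.
\]
The number $\tau_{l_0}$ takes finitely many values, and \eqref{LIL} holds for each of them (trivially so for $0$). The right side of \eqref{LIL} is continuous and increasing in $\tau$. Letting $l_0\to\infty$ proves (i) for all $\tau\le1$ at once. The uniform asymptotic formula follows from (i) with $\tau=1$.
\end{proof}

\end{document}
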